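\documentclass[10pt]{amsart}

\usepackage{amssymb, amsmath, amsfonts}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb C}
\newcommand{\ox}{\mathcal{O}_X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\rk}{\mathrm{rk}\,}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem \ref{main}}
\newtheorem*{thmB}{Theorem \ref{strata}}
\newtheorem*{corC}{Corollary \ref{odd}}

\title[Segre invariants of bundles with an isotropic flag]{Segre invariants of orthogonal and symplectic bundles \\ with an isotropic flag over an algebraic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An orthogonal or symplectic bundle over a curve has an isotropic Segre invariant in each rank. We compute these invariants for a general bundle containing an isotropic flag of arbitrary prescribed ranks and degrees. This gives a sharp upper bound for each invariant in terms of the flag, and decides the inclusions between Segre strata of different ranks. We determine which degrees occur for flags of maximal isotropic subbundles, and we compute the ordinary Segre invariants as well. The bound of Choe and Hitching for Lagrangian subbundles, and their description of the strata, are special cases.
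\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to find the Segre invariants of all ranks for a general member of a Segre stratum of orthogonal or symplectic bundles. More generally, we do this for a general bundle containing an isotropic flag of given degrees.

Let $X$ be a smooth complex projective curve of genus $g \ge 2$, and put $\gamma = g-1$. Let $V$ be a symplectic bundle of rank $N$, or an orthogonal bundle of rank $N \ge 3$ with trivial determinant. Forms take values in $\ox$. Set $n = \lfloor N/2 \rfloor$, with $\eps = -1$ in the symplectic case and $\eps = 1$ in the orthogonal case. The odd orthogonal, symplectic and even orthogonal cases are called types B, C and D. For $1 \le k \le n$, define
\[ e_k(V) \ := \ \min \{ -\deg S : S \subset V \text{ an isotropic subbundle of rank } k \}. \]
An isotropic subbundle attaining the minimum is called \textit{maximal}. Isotropic subbundles of rank $n$ are called \textit{Lagrangian}; in type D both families are allowed.

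For vector bundles, the sharp bound on the Segre invariants is due to Hirschowitz \cite{Hir}, and the strata were described in \cite{BPL, RT}. Teixidor i Bigas \cite{Tei} studied the stability of successive extensions. Holla and Narasimhan \cite{HN} gave a bound for arbitrary principal bundles, and Hitching and Zamora \cite{HZ} recently studied the corresponding stratifications.

The closest work to ours is that of Choe and Hitching on $t(V) = 2e_n(V)$. In \cite{CH2} they proved the sharp bound $t(V) \le (n+1)\gamma + 3$ in rank $2n+1$. They also showed that the strata $MO_X(2n+1;t) = \{ V \text{ semistable} : t(V) = t \}$ are irreducible, found their dimensions, and proved that the maximal Lagrangian subbundle is generically unique for $t < (n+1)\gamma$. Even rank is treated in \cite{CH1}, and some non-Lagrangian cases in low rank in \cite{CH3}. These results concern one invariant at a time.

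To state our results, fix a set $R \subseteq \{0, \ldots, n\}$ containing $0$, and arbitrary integers $d_r$ for $r \in R$, with $d_0 = 0$. A \textit{flag of type $(R,d)$} in $V$ is a chain of isotropic subbundles $W_r$, $r \in R$, of rank $r$ and degree $-d_r$. In type D, if $n-1 \in R$ we require that $n \in R$ and $d_n \le d_{n-1}$. Any flag can be completed in this way, since $W_{n-1}^\perp/W_{n-1}$ is a sum of two mutually dual isotropic line bundles. Once the Stiefel--Whitney class $w_2(V)$ is fixed, bundles with such a flag form an irreducible family.

Put $h_k(0) = 0$, and for $c \ge 1$,
\[ h_k(c) \ := \ \frac{c}{2} \left( 1 + \frac{N-2k}{N-2k+c-\eps} \right), \]
where the inner fraction is read as $0$ if $N = 2k$. Let $\Phi_k$ be the least of the numbers
\begin{align}
 & d_a + h_k(k-a)\,\gamma && (a \in R, \ a \le k), \label{candA} \\
 & \frac{(b-k)d_a + (k-a)d_b + (k-a)(b-k)\gamma}{b-a} && (a, b \in R, \ a < k < b). \label{candB}
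\end{align}
We write $\lceil x \rceil_*$ for the least integer $\ge x$. If $V$ is orthogonal and $k = n$, the integer is also required to be congruent to $w_2(V)$ modulo $2$.

\begin{thmA}
Let $1 \le k \le n$, with $k \ne n-1$ in type D. Every bundle $V$ with a flag of type $(R,d)$ satisfies $e_k(V) \le \lceil \Phi_k \rceil_*$. Equality holds for a general such bundle.
\end{thmA}

The numbers (\ref{candA}) and (\ref{candB}) come from subbundles of $W_a^\perp/W_a$ and $W_b/W_a$. The main point is the equality: no other position relative to the flag gives a subbundle of larger degree. The bound of \cite{CH2} is the case $R = \{0\}$, $k = n$. The case $R = \{0, r\}$ says exactly when a nonempty stratum $\{ e_r = d_r \}$ lies in the closed stratum $\{ e_k \le e \}$, namely when $e \ge \lceil \Phi_k \rceil_*$.

Next we prescribe several invariants at once. Write $R = \{ 0 = r_0 < \cdots < r_s \}$ and $r_{s+1} = N - r_s - \eps$. Let $G/P$ be the corresponding isotropic flag variety. For $k \in R \setminus \{0\}$, define $\Phi_k^\circ$ like $\Phi_k$, but omit the term $d_k$ given by $a = k$. Fix a component of the moduli stack; in the orthogonal case with $n \in R$, take the one with $w_2 \equiv d_n$. Let $\mathcal S(R,d)$ be the locus of bundles in it having a flag of type $(R,d)$ whose members are all maximal.

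\begin{thmB}
In type D, assume that $n-1 \notin R$.
\begin{enumerate}
\item The locus $\mathcal S(R,d)$ is nonempty if and only if $d_k \le \lceil \Phi_k^\circ \rceil_*$ for all $k \in R \setminus \{0\}$. It is then irreducible.
\item If $d_k < \Phi_k^\circ$ for all $k \in R \setminus \{0\}$, a general member has a unique maximal isotropic subbundle of each of these ranks, and $\mathcal S(R,d)$ has codimension
\[ \gamma \dim G/P - \sum_{i=1}^s (r_{i+1} - r_{i-1})\, d_{r_i}. \]
\end{enumerate}
\end{thmB}

For $N = 2n+1$ and $R = \{0,n\}$, this recovers the irreducibility, dimension and uniqueness statements of \cite{CH2}. In Theorem \ref{ordinary} we also compute the ordinary invariants $\bar e_k(V)$, defined like $e_k(V)$ but using all subbundles of rank $k$. For the strata of \cite{CH2} we obtain the following.

\begin{corC}
Let $0 < 2e \le (n+1)\gamma + 3$, and let $V$ be general in $MO_X(2n+1;2e)$. Then
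\begin{align*}
e_k(V) &= \left\lceil \min \left\{ \frac{k}{n}\big(e + (n-k)\gamma\big), \ \frac{k(4n-3k+1)}{2(2n-k)}\,\gamma \right\} \right\rceil && (1 \le k < n), \\
\bar e_k(V) &= \left\lceil \min \left\{ \frac{k}{n}\big(e + (n-k)\gamma\big), \ \frac{k(2n+1-k)}{2n+1}\,\gamma \right\} \right\rceil && (1 \le k \le n).
\end{align*}
\end{corC}

We do not treat exceptional groups, or the Segre invariants of \cite{HZ} for nonmaximal parabolic subgroups. The excluded rank $n-1$ in type D belongs to such a subgroup.

Our method differs from the secant variety approach of \cite{CH1, CH2}. We choose an isotropic subbundle whose degree exceeds an explicit comparison function by as much as possible, over all ranks simultaneously. It gives a section of a bundle of resolved Schubert varieties. Genericity bounds the degree of the normal bundle of this section from below. The extremal choice bounds it from above, and the two bounds conflict unless the subbundle belongs to the flag.

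The plan is as follows. In \S2 we recall known facts and describe the parameter spaces. The degree of the normal bundle is estimated in \S3, and the comparison function is constructed in \S4. The main theorems are proved in \S5. In \S6 we turn to subbundles which need not be isotropic.

\section{Bundles with an isotropic flag}

\noindent \textbf{Notation:} We write $|F|$ for $\deg F$, and $x_+$ for $\max\{x,0\}$. Sums of subbundles are always saturated, so that $|F| + |F'| \le |F \cap F'| + |F+F'|$.

\subsection{Known results}

\begin{prop} \label{known}
\begin{enumerate}
\item {\rm (\cite[Th\'eor\`eme 4.4]{Hir}; see also \cite{RT})} For $0<j<r$, every vector bundle of rank $r$ and degree $d$ has a subbundle $F$ of rank $j$ with $-|F| \le \lceil (j(r-j)\gamma - jd)/r \rceil$.
\item {\rm (\cite{CH1, CH2})} Every Lagrangian subbundle of an orthogonal bundle $V$ has degree congruent to $w_2(V)$ modulo $2$. \qed
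\end{enumerate}
\end{prop}

The isotropic Quot scheme is proper. Hence the condition $e_k(V) \le e$ is closed in families.

\subsection{Parameter spaces}

Let $G$ be $\mathrm{SO}_N$ or $\mathrm{Sp}_N$. Choose a standard basis $v_{\pm 1}, \ldots, v_{\pm n}$ of $\cc^N$ consisting of hyperbolic pairs, together with $v_0$ in type B. Put $\mathsf W_p = \langle v_1, \ldots, v_p \rangle$. Let $B$ be the stabilizer of all the $\mathsf W_p$, and $P$ that of the $\mathsf W_r$ with $r \in R$. After a suitable choice of orientation, a bundle with a flag is a $P$-bundle.

The stack $\Bun_P$ is smooth, and its components are indexed by $\pi_1(P)$. They are therefore distinguished by the $d_r$ and, in the orthogonal case with $n \notin R$, by $w_2$. In the latter case both values of $w_2$ occur, since $W_{r_s}^\perp/W_{r_s}$ has rank at least $3$. We fix a component $\cF$, and ``general'' refers to $\cF$. Riemann--Roch for the bundle associated to $\mathfrak g/\mathfrak p$ gives
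\begin{equation} \label{dimF}
\dim \cF - \dim \Bun_G \ = \ \sum_{i=1}^s (r_{i+1}-r_{i-1})\, d_{r_i} - \gamma \dim G/P .
\end{equation}

A $B$-invariant subspace of $\cc^N$ defines a subbundle of every $B$-bundle, which we call \textit{$B$-fixed}. These subbundles are the $W_p$, the $W_p^\perp$ and, in type D, the second Lagrangian $W_n' \supset W_{n-1}$. The \textit{$P$-fixed} ones are $W_r$ and $W_r^\perp$ for $r \in R$, together with $W_n'$ if $n-1 \in R$. In that case $|W_n'| = d_n - 2d_{n-1} \le |W_n|$.

\subsection{Sections of associated fibrations}

Let $\cE$ be a $B$-bundle and $Y$ a smooth projective $B$-variety. For a section $s$ of $\cE \times^B Y \to X$, let $T_s$ be the pullback by $s$ of the vertical tangent bundle. Part (2) of the next lemma adapts a standard genericity argument; compare \cite[Lemma 3.3]{LaNe} and \cite[\S 6]{Hol}.

\begin{lem} \label{generic}
Fix a real number $C$ and finitely many smooth projective $B$-varieties $Y_i$, each with an open orbit. The $P$-bundles in a dense subset of $\cF$ have a reduction $\cE$ to $B$ such that:
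\begin{enumerate}
\item every $B$-fixed subbundle which is not $P$-fixed has degree $< -C$;
\item every section $s$ of $\cE \times^B Y_i$ meeting the open orbit has $H^1(X,T_s) = 0$.
\end{enumerate}
In particular, the space of sections has dimension $|T_s| - \gamma \dim Y_i \ge 0$ at such an $s$.
\end{lem}

\begin{proof}
By \cite[Proposition 3]{DS}, a bundle with connected reductive structure group has a Borel reduction for which all simple roots have degree below any given bound. Apply this to the Levi quotient of a bundle in $\cF$, and let $\cF_B$ be the resulting component of $\Bun_B$.

If the bound is negative enough, then $H^1(X,\cE(\mathfrak p/\mathfrak b)) = 0$ on $\cF_B$. So $\cF_B \to \cF$ is smooth, and hence dominant. The determinant of a subspace fixed by $B$ but not by $P$ is a dominant weight. It is the sum of a rational character of $P$ and a nonzero nonnegative combination of simple roots of the Levi factor. This gives (1).

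Now let $U$ be a smooth chart of $\cF_B$. The pairs $(u,s)$, with $u \in U$ and $s$ a section of $\cE_u \times^B Y_i$, form a countable union of smooth varieties. By generic smoothness, their projections to $U$ are submersive at all points over a very general $u$. For such $u$, every section extends along every first order deformation of $\cE_u$. Thus the obstruction map $H^1(X,\mathrm{ad}\,\cE_u) \to H^1(X,T_s)$ is zero. If $s$ meets the open orbit, then $\mathrm{ad}\,\cE_u \to T_s$ has torsion cokernel, so the obstruction map is also surjective. This proves (2).
\end{proof}

\section{Position of an isotropic subbundle}

In this section $V$ has a reduction $\cE$ to $B$, and $S \subset V$ is an isotropic subbundle of rank $z \ge 1$. Put $m = n-z$. Let $n' = n$ in types B and C, and $n' = n-1$ in type D. We define the \textit{depth} of $S$ by
\[ c(S) \ := \ \rk S - \rk (S \cap W_{n'}). \]

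\subsection{Resolutions of Schubert varieties}

By the Bruhat decomposition, each $B$-orbit of isotropic subspaces contains a unique subspace
\[ \mathsf S_w \ = \ \langle v_p : w_p = + \rangle \oplus \langle v_{-p} : w_p = - \rangle , \qquad w \in \{ +, 0, - \}^n . \]
Let $w$ be the word describing the orbit of $S$ at the generic point of $X$. It has $m$ zeros. In type D we may interchange $v_n$ and $v_{-n}$ without changing $B$, so we assume that $w_n \ne -$. Let $a_p$, $b_p$ and $c_p$ be the numbers of letters $+$, $0$ and $-$ among $w_1, \ldots, w_p$.

We build a tower of Grassmann bundles, in the style of Zelevinsky \cite{Zel}. Start with $\mathsf A_0 = \mathsf H_0 = 0$, and choose subspaces $\mathsf A_p \subseteq \mathsf H_p \subseteq \mathsf W_p$ for $p = 1, \ldots, n$ as follows.
\begin{itemize}
\item If $w_p = -$, put $\mathsf H_p = \mathsf H_{p-1}$. Otherwise choose a line $\mathsf H_p/\mathsf H_{p-1} \subseteq \mathsf W_p/\mathsf H_{p-1}$.
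\item If $w_p \ne +$, put $\mathsf A_p = \mathsf A_{p-1}$. Otherwise choose a line $\mathsf A_p/\mathsf A_{p-1} \subseteq \mathsf H_p/\mathsf A_{p-1}$.
\end{itemize}
Then choose a Lagrangian $\mathsf L \supseteq \mathsf H_n$, and a subspace $\mathsf S$ of dimension $z$ with $\mathsf A_n \subseteq \mathsf S \subseteq \mathsf L$. One such choice is
\begin{equation} \label{base}
\mathsf S = \mathsf S_w, \quad \mathsf A_p = \mathsf S \cap \mathsf W_p, \quad \mathsf H_p = \mathsf S^\perp \cap \mathsf W_p, \quad \mathsf L = \mathsf S + \mathsf H_n .
\end{equation}
Let $Y_w$ be the component of the tower containing this point. It is a smooth projective $B$-variety of dimension
\[ \ell \ = \ \sum_{w_p \ne -} c_p + \sum_{w_p = +} b_p + mc_n + \binom{c_n}{2} + \begin{cases} c_n & \text{in types B, C,} \\ 0 & \text{in type D.} \end{cases} \]
This is the number of positive roots which are negative on the cocharacter $w$, and hence the dimension of $B \cdot \mathsf S_w$. So the orbit of (\ref{base}) is open in $Y_w$. Moreover, $\ell = 0$ if and only if $S$ is $B$-fixed.

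Let $\bar w$ be obtained from $w$ by changing a final $+$ to $-$ in type D; in all other cases put $\bar w = w$. Then $c := c(S)$ is the number of letters $-$ in $\bar w$. Write $[xy]$ for the number of pairs $p < q$ with $(\bar w_p, \bar w_q) = (x,y)$. Counting the roots with $\bar w$ in place of $w$, and using $[-0] + [0-] = mc$, we obtain
\begin{equation} \label{ell}
\ell \ = \ [0+] + [-+] - [0-] + \iota\, h_z(c), \qquad \iota := N - 2z + c - \eps .
\end{equation}

\subsection{Degree of the normal bundle}

The subbundles
\[ A_p = S \cap W_p, \qquad H_p = S^\perp \cap W_p, \qquad L = S + H_n, \]
together with $S$, define a section $s$ of $\cE \times^B Y_w$ meeting the open orbit. To bound $|T_s|$, we form a list $Z(w)$ of integers. Each position $p \le n'$ contributes
\[ \begin{array}{ll}
\text{the entry } -b_p & \text{if } w_p = +, \\
\text{the two entries } z - a_p \text{ and } c_p & \text{if } w_p = 0, \\
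\text{the entry } z - a_p - b_p & \text{if } w_p = - .
\end{array} \]
In type C, and in type D when $w_n = 0$, we add the entry $z - a_n = c$. In type D when $w_n = +$ and $m > 0$, we replace the entry $c_q$ by $c_q - m$, where $q$ is the position of the last zero. We call this the \textit{special case}. The list always has $N - z - \eps$ entries.

\begin{lem} \label{degT}
Let $D_c(j)$ be the largest degree of an isotropic subbundle of rank $j$ and depth at most $c$. Then
\[ |T_s| \ \le \ \sum_{\zeta \in Z(w)} \big( D_c(z-\zeta) - |S| \big). \]
\end{lem}

\begin{proof}
Write $A = A_n$, $H = H_n$ and $\eta = N - 2n - \eps$. Thus $\eta = 0, 1, -1$ in types B, C, D respectively. Adding the degrees of the relative tangent bundles in the tower gives
\begin{multline*}
|T_s| = \sum_{w_p \ne -} \big( |W_p/H_p| - c_p |H_p/H_{p-1}| \big) + \sum_{w_p = +} \big( |H_p/A_p| - b_p |A_p/A_{p-1}| \big) \\
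- (c_n + \eta) |L/H| + c_n |L/S| - m |S/A| .
\end{multline*}
Summation by parts gives
\[ \sum_p c_p |H_p/H_{p-1}| = \sum_{w_p = -} |H/H_p|, \qquad \sum_p b_p |A_p/A_{p-1}| = \sum_{w_p = 0} |A/A_p| . \]
Therefore
\begin{equation} \label{exact}
|T_s| = \sum_{w_p = +} |W_p/A_p| + \sum_{w_p = 0} \big( |W_p/H_p| + |A_p| - |S| \big) + \sum_{w_p = -} \big( |H_p| - |S| \big) - \eta |L/H| .
\end{equation}

Put $S_p = S \cap W_p^\perp$, which has rank $z - c_p$. The form gives a generic isomorphism $W_p/H_p \to (S/S_p)^*$, so
\begin{equation} \label{pair}
|W_p/H_p| \ \le \ |S_p| - |S| .
\end{equation}
Since $S \cap H_p = W_p \cap S_p = A_p$, we also have
\[ |H_p/A_p| \le |S + H_p| - |S| \quad \text{and} \quad |W_p/A_p| \le |W_p + S_p| - |S_p| . \]
Adding these to (\ref{pair}) and dividing by two, we get
\[ |W_p/A_p| \ \le \ \tfrac12 \big( |S+H_p| + |W_p + S_p| \big) - |S| . \]
Both $S + H_p$ and $W_p + S_p$ are isotropic of rank $z + b_p$. For $p \le n'$, all the subbundles $A_p$, $H_p$, $S_p$, $S+H_p$ and $W_p + S_p$ lie in $S + W_{n'}$, so they have depth at most $c$. This accounts for the entries contributed by the positions $p \le n'$, and settles type B.

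In type C, the generic isomorphism $S/A \to L/H$ gives $-|L/H| \le |A| - |S|$. This accounts for the added entry.

In type D, the form gives $|W_n/H| + |L/H| \le 0$. If $w_n = 0$, the remaining terms of (\ref{exact}) are thus at most $|A| - |S|$, as required. If $w_n = +$, they are at most $|H/A|$, which vanishes when $m = 0$. When $m > 0$, we have $H \cap S_q = A$. Together with (\ref{pair}), this gives
\[ |W_q/H_q| + |H/A| \ \le \ |H + S_q| - |S| . \]
Here $H + S_q$ is isotropic of rank $z - c_q + m$, and it lies in $S + W_n = S + W_{n-1}$. This accounts for the entry $c_q - m$.
\end{proof}

\section{The comparison function}

The function $h_z$ is increasing and concave on the nonnegative integers, with increments at most $1$. Put $\tau_z(0) = 0$ and $\tau_z(j) = 1 - h_z(j)/j$ for $j \ge 1$. Then $\tau_z(j)$ lies in $[0,\frac12]$, and is nondecreasing in both $j$ and $z$.

\subsection{An inequality for words}

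We say that a real function $f$ on the integers in $[z-n,z]$ is \textit{$(z,c)$-admissible} if, for some $\vartheta \ge 0$,
\begin{align}
f(\zeta) &\le -\vartheta \zeta && \text{for } \zeta \le 0, \tag{F1} \\
f(\zeta) &\le h_z(\zeta) && \text{for } 0 \le \zeta \le c, \tag{F2} \\
f(\zeta) &\le (1-\vartheta)\zeta - c\,(\tau_z(c) - \vartheta)_+ && \text{for } \zeta \ge c. \tag{F3}
\end{align}

\begin{lem} \label{words}
In the notation of \S3, every $(z,c)$-admissible function satisfies $\sum_{\zeta \in Z(w)} f(\zeta) \le \ell$.
\end{lem}

\begin{proof}
Write $h = h_z$, $\tau = \tau_z(c)$ and $\omega = (\vartheta - \tau)_+$. Then (F3) reads
\[ f(c+j) \ \le \ h(c) - c\omega + (1-\vartheta)j \qquad (j \ge 0). \]
The entries $-b_p$ contribute at most $\vartheta [0+]$. The $m$ entries $z - a_p$ with $w_p = 0$, including the added one in type D, have the form $c + j$. Here $j$ is the number of later letters $+$ in $\bar w$. So these two groups together contribute at most
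\begin{equation} \label{first}
[0+] + m\big(h(c) - c\omega\big).
\end{equation}
If $c = 0$, all other entries are zero and $\ell = [0+]$, so we are done. Assume that $c \ge 1$.

The other $\iota - m$ entries can be written as $c - r + j$ with $r, j \ge 0$, as follows.
\begin{itemize}
\item For $w_p = -$, take $r = b_p$, and let $j$ be the number of later letters $+$ in $\bar w$.
\item For an entry $c_p$, take $r = c - c_p$ and $j = 0$.
\item For the added entry in type C, take $r = j = 0$.
\item For the entry $c_q - m$ in the special case, take $r = c - c_q + m$ and $j = 0$.
\end{itemize}
Define
\[ \Delta(r) = h(c) - h(c-r) \quad (0 \le r \le c), \qquad \Delta(r) = c - \tau r \quad (r \ge c). \]
Consider the function equal to $-\vartheta\zeta$, $h(\zeta)$ and $h(c) + \zeta - c$ on the three ranges in (F1)--(F3). It dominates $f$ and has increments at most $1$. Hence
\[ f(c-r+j) \ \le \ h(c) - \Delta(r) + j + \omega\,(r-c)_+ . \]
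At most $c$ entries have $r > c$, and each of them has $r - c \le m$. So the terms in $\omega$ are absorbed by $-mc\omega$ in (\ref{first}). The numbers $j$ add up to $[-+]$. By (\ref{ell}), it remains to prove that
\begin{equation} \label{goal}
\sum \Delta(r) \ \ge \ [0-].
\end{equation}

This is trivial if $m = 0$, so suppose that $M := N - 2z \ge 2$. Put $\sigma = 1 - h(c) + h(c-1)$. From $2h(c) = c + M - M(M-\eps)/\iota$ we find
\begin{equation} \label{sigma}
1 - 2\tau = \frac{M}{\iota}, \qquad 1 - 2\sigma = \frac{M(M-\eps)}{\iota(\iota-1)}, \qquad 0 \le \tau \le \sigma \le \frac12 .
\end{equation}
If $\eps = 1$, the second fraction is the product of $\frac{M}{M+c-1}$ and $\frac{M-1}{M+c-2}$. Each factor is at least $1 - \frac{c-1}{M}$. If $\eps = -1$, it is the product of $\frac{M}{M+c}$ and $\frac{M+1}{M+c+1}$, each at least $1 - \frac{c}{M}$. It follows that
\begin{equation} \label{small}
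(\tau + \sigma) m \ \le \ \sigma M \ \le \ \begin{cases} c-1 & \text{if } \eps = 1, \\ c & \text{if } \eps = -1. \end{cases}
\end{equation}
Concavity of $h$, together with (\ref{small}), now gives
\begin{equation} \label{Delta}
\Delta(r) \ge (1-\sigma) r \quad (r \le c), \qquad \Delta(r) \ge \sigma r \quad (r \le m).
\end{equation}
Outside the special case, the values $r = c - c_p$ add up to $[0-]$, and so do the values $r = b_p$. Hence (\ref{Delta}) implies (\ref{goal}).

In the special case, $\bar w$ has $\rho := c - c_q$ letters $-$ after position $q$, and $1 \le \rho \le c$. The last of them contributes no entry. Applying (\ref{Delta}) to the positions before $q$, we see that it suffices to show
\[ \Delta(\rho + m) + (\rho-1)\Delta(m) \ \ge \ (1-\sigma)\rho + \sigma\rho m . \]
If $\rho + m \le c$, this follows from (\ref{Delta}). Otherwise the difference of the two sides is
\[ \lambda(\rho) \ = \ c - \tau(\rho+m) + (\rho-1)\Delta(m) - (1-\sigma)\rho - \sigma\rho m . \]
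This is an affine function of $\rho$, so we need only check it at $\rho = 0$ and $\rho = c$.

If $m \ge c$, then $\lambda(0) = 0$, and by (\ref{small}),
\[ \lambda(c) \ = \ c(\sigma - \tau) + c\big(c - 1 - (\tau+\sigma)m\big) \ \ge \ 0 . \]
If $m \le c$, then $\Delta(m) \le h(c) = c - \tau c$, whence $\lambda(0) \ge 0$. Using (\ref{Delta}), and then (\ref{sigma}) with $M = 2m$ and $\eps = 1$, we get
\[ \lambda(c) \ \ge \ c(\sigma-\tau) + m\big(c(1-2\sigma) - 1\big) \ = \ \frac{m(c-1)(M-1)(M-2)}{\iota(\iota-1)} \ \ge \ 0 . \qedhere \]
\end{proof}

\subsection{Construction of the function}

Fix $k$ and a real number $\theta \ge 0$. For $j \ge 0$, put
\[ \theta_j = \max\{\theta, \tau_k(j)\}, \qquad \varphi(j) = (1-\theta_j)j = \min\{ (1-\theta)j, \ h_k(j) \} . \]
Define
\[ \beta(z,c) \ := \ \begin{cases} \varphi(k-z) & \text{if } z \le k, \\ \theta_c\,(z-k) & \text{if } z \ge k. \end{cases} \]
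This function is nondecreasing in $c$.

\begin{lem} \label{barrier}
For $0 \le c \le z \le n$, the function $f(\zeta) = \beta(z-\zeta,c) - \beta(z,c)$ is $(z,c)$-admissible, with $\vartheta = \theta_c$.
\end{lem}

\begin{proof}
The increments of $\varphi$ are at least $\min\{1-\theta, 0\} \ge -\vartheta$. So those of $\beta(\cdot,c)$ are at most $\vartheta$, which gives (F1).

Suppose that $z \le k$ and $\zeta \ge 0$. Since $\varphi(j)/j$ is nonincreasing, $\varphi$ is subadditive, and so $f(\zeta) \le \varphi(\zeta)$. Now (F2) follows from $h_k \le h_z$. Condition (F3) follows from $\vartheta \ge \tau_z(c)$ and the inequality $\theta_\zeta \ge \vartheta$ for $\zeta \ge c$.

Suppose that $z = k + u$ with $u \ge 1$. Then $K := N - 2k \ge 2$. For $1 \le j \le i \le j + u$, we claim that
\begin{equation} \label{star}
j\big(\tau_k(i) - \tau_k(j)\big) + i\big(\tau_z(i) - \tau_k(i)\big) \ \le \ u .
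\end{equation}
Indeed, the first term is
\[ \frac{Kj(i-j)}{2(K+j-\eps)(K+i-\eps)} \ \le \ \frac{uK/2}{K+i-\eps} . \]
The second term equals $\frac{iu}{K+i-\eps}$ if $K = 2u$. Otherwise it is this number multiplied by $\frac{i-\eps}{K-2u+i-\eps} \le 1$. Since $K/2 + i \le K + i - \eps$, the claim follows.

For $0 \le \zeta \le u$ we have $f(\zeta) = -\vartheta\zeta$, and (F2) and (F3) are clear. For $\zeta = u + j$ with $j \ge 1$, we have
\[ f(\zeta) \ = \ (1-\theta_j)j - \vartheta u . \]
If $\zeta \le c$, then $\vartheta \ge \tau_k(\zeta)$. By (\ref{star}) with $i = \zeta$,
\[ f(\zeta) \ \le \ j - j\tau_k(j) - u\tau_k(\zeta) \ \le \ \zeta - \zeta\tau_z(\zeta) \ = \ h_z(\zeta), \]
which is (F2). If $\zeta \ge c$, then (F3) is equivalent to
\[ j(\theta_c - \theta_j) + c\,(\tau_z(c) - \theta_c)_+ \ \le \ u . \]
This is clear for $c = 0$. For $1 \le c \le j$ the first term is nonpositive, and we apply (\ref{star}) with both indices equal to $c$. For $j < c$ we have $\theta_c - \theta_j \le \tau_k(c) - \tau_k(j)$, and we apply (\ref{star}) with $i = c$.
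\end{proof}

\section{The Segre stratification}

Let $\Phi_k(\gamma')$ be the number obtained from $\Phi_k$ by replacing $\gamma$ with $\gamma'$ in (\ref{candA}) and (\ref{candB}). It is a continuous nondecreasing function of $\gamma'$.

\begin{prop} \label{key}
Let $1 \le k \le n$ and $0 < \gamma' < \gamma$, and let $\nu \le \Phi_k(\gamma')$. The following hold for the bundles in a dense subset of $\cF$.
\begin{enumerate}
\item Every isotropic subbundle $S$ of rank $k$ satisfies $-|S| \ge \nu$. The inequality is strict unless $S$ is $P$-fixed.
\item Every family of distinct isotropic subbundles of rank $k$ and degree $-e$ has dimension at most $(N-k-\eps)(e - \nu)$.
\end{enumerate}
\end{prop}

\begin{proof}
Define $\theta$ by
\[ 1 - \theta \ = \ \max_{a \in R, \ a < k} \ \frac{\nu - d_a}{\gamma'(k-a)} . \]
By (\ref{candA}) we have $\nu - d_a \le \gamma' h_k(k-a)$ for $a \le k$. In particular $\theta \ge 0$. The condition on $\nu$ given by (\ref{candB}) can be written as
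\begin{equation} \label{slopes}
\frac{\nu - d_a}{k-a} + \frac{\nu - d_b}{b-k} \ \le \ \gamma' .
\end{equation}
Therefore $\nu - d_r \le \gamma' \beta(r,0)$ for all $r \in R$.

For an isotropic subbundle $S$ of any rank, including $S = 0$, define the \textit{excess}
\[ \delta(S) \ := \ |S| + \nu - \gamma' \beta\big(\rk S, c(S)\big). \]
We have just shown that $P$-fixed isotropic subbundles have excess $\le 0$. Choose $V$ and a reduction to $B$ by applying Lemma \ref{generic} to all the $Y_w$. Take $C$ so large that the other $B$-fixed isotropic subbundles have negative excess.

Degrees of subbundles of $V$ are bounded above, and $\beta$ takes finitely many values. So the excess attains a maximum $\delta_0$. Since $\beta$ is nondecreasing in the depth,
\[ D_c(j) \ \le \ \delta_0 - \nu + \gamma'\beta(j,c). \]
Let $S$ be isotropic of rank $z \ge 1$ and depth $c$, with associated section $s$. Lemmas \ref{degT}, \ref{words} and \ref{barrier} give
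\[ |T_s| \ \le \ \gamma'\ell + (N-z-\eps)\big(\delta_0 - \delta(S)\big). \]
Combining this with Lemma \ref{generic}, we obtain
\begin{equation} \label{final}
0 \ \le \ |T_s| - \gamma\ell \ \le \ (\gamma' - \gamma)\ell + (N-z-\eps)\big(\delta_0 - \delta(S)\big).
\end{equation}

If $\delta(S) = \delta_0$, this forces $\ell = 0$. So the maximum is attained only at $B$-fixed subbundles. Hence $\delta_0 \le 0$, and only $P$-fixed subbundles can have excess zero. In rank $k$ we have $\delta(S) = |S| + \nu$, which proves (1).

The subbundles in (2) are parameterized by countably many families of sections of the fibrations $\cE \times^B Y_w$. The dimension of each family is $|T_s| - \gamma\ell$, so (2) follows from (\ref{final}).
\end{proof}

\begin{theorem} \label{main}
Let $1 \le k \le n$, with $k \ne n-1$ in type D. Every bundle with a flag of type $(R,d)$ satisfies $e_k(V) \le \lceil \Phi_k \rceil_*$, with equality for a general one.
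\end{theorem}

\begin{proof}
Take $\gamma'$ so close to $\gamma$ that $\lceil \Phi_k(\gamma') \rceil = \lceil \Phi_k \rceil$. By Propositions \ref{key} (1) and \ref{known} (2), some bundle in $\cF$ has $e_k(V) \ge \lceil \Phi_k \rceil_*$. This condition is open, so it holds for a general bundle.

We prove the upper bound first for the trivial flag. Fix a component of $\Bun_G$, and put $e = \lceil h_k(k)\gamma \rceil_*$. Let $\cF$ be the component of $\Bun_P$ lying over it with $R = \{0,k\}$ and $d_k = e$. Here
\[ \dim G/P \ = \ (N-k-\eps)\,h_k(k). \]
Apply Proposition \ref{key} (2) with $\nu = h_k(k)\gamma'$ and $\gamma'$ close to $\gamma$. Since dimensions are integers, some nonempty fiber of $\cF \to \Bun_G$ has dimension at most
\[ (N-k-\eps)e - \gamma \dim G/P . \]
By (\ref{dimF}), this number is $\dim \cF - \dim \Bun_G$. So $\cF$ dominates the chosen component. As the condition $e_k(V) \le e$ is closed, it holds on the whole component.

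Now let $V$ have an arbitrary flag. For $a < k$, apply the bound just proved to isotropic subbundles of rank $k-a$ in $W_a^\perp/W_a$. In the orthogonal case, $w_2(V) \equiv w_2(W_a^\perp/W_a) + d_a$. Taking preimages in $V$, we get
\[ e_k(V) \ \le \ \lceil d_a + h_k(k-a)\gamma \rceil_* . \]
The case $a = k$ is trivial. The case $a = n-1$, $k = n$ in type D follows from $d_n \le d_{n-1}$. Finally, Proposition \ref{known} (1) applied to $W_b/W_a$ gives the bounds coming from (\ref{candB}).
\end{proof}

\begin{theorem} \label{strata}
In type D, assume that $n-1 \notin R$.
\begin{enumerate}
\item The locus $\mathcal S(R,d)$ is nonempty if and only if $d_k \le \lceil \Phi_k^\circ \rceil_*$ for all $k \in R \setminus \{0\}$, and it is then irreducible.
\item If $d_k < \Phi_k^\circ$ for all these $k$, then $W_k$ is the only maximal isotropic subbundle of rank $k$ in a general member, and the codimension of $\mathcal S(R,d)$ is $\gamma \dim G/P - \sum_i (r_{i+1}-r_{i-1})d_{r_i}$.
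\end{enumerate}
\end{theorem}

\begin{proof}
(1) The locus is the image of the open substack of $\cF$ on which $e_k(V) \ge d_k$ for all $k \in R \setminus \{0\}$. Since $\cF$ is irreducible and $\Phi_k = \min\{d_k, \Phi_k^\circ\}$, the statement follows from Theorem \ref{main}.

(2) For $\gamma'$ close to $\gamma$, we may take $\nu = d_k$ in Proposition \ref{key} (1). So $W_k$ is the only maximal isotropic subbundle of rank $k$ on a dense subset of $\cF$. This condition is constructible, and therefore holds generically. Hence $\cF \to \Bun_G$ is generically finite onto its image, and (\ref{dimF}) gives the codimension.
\end{proof}

\section{Maximal subbundles of the underlying vector bundle}

Extend the flag by its orthogonal complements. Thus we put $\tilde R = R \cup \{ N - r : r \in R \}$ and $d_{N-r} = d_r$. For $0 < k < N$, let $\Psi_k$ be the least of the numbers (\ref{candB}) with $a, b \in \tilde R$ and $a < k < b$, together with $d_k$ if $k \in \tilde R$.

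\begin{theorem} \label{ordinary}
Every bundle with a flag of type $(R,d)$ satisfies $\bar e_k(V) \le \lceil \Psi_k \rceil$, with equality for a general one.
\end{theorem}

\begin{proof}
The upper bound follows from Proposition \ref{known} (1).

For the lower bound, we first note that $B$ has finitely many orbits on each Grassmannian of $\cc^N$; see also \cite{AP}. Indeed, $G$ has finitely many orbits by Witt's theorem. Taking radicals maps each of them to an isotropic Grassmannian, with fiber a symmetric space for the Levi factor. A Borel subgroup has finitely many orbits on a symmetric space \cite{Spr}, so the assertion follows from the Bruhat decomposition. We apply Lemma \ref{generic} to equivariant resolutions of all the $B$-orbit closures.

Let $0 < \gamma' < \gamma$ and $\nu = \Psi_k(\gamma')$. By (\ref{slopes}), there is a real number $\theta$ such that $\nu - d_r \le \gamma'\beta(r)$ for all $r \in \tilde R$, where now
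\[ \beta(z) = (1-\theta)(k-z) \quad (z \le k), \qquad \beta(z) = \theta(z-k) \quad (z \ge k). \]
Among all subbundles of $V$, choose $S$ maximizing $|S| + \nu - \gamma'\beta(\rk S)$. The increments of $\beta$ lie in $[\theta-1,\theta]$. Comparing $S$ with the subbundles containing it, and with those contained in it, we find
\[ \mu_{\max}(V/S) \le \gamma'\theta \quad \text{and} \quad \mu_{\max}(S^*) \le \gamma'(1-\theta). \]
Tensor products of semistable bundles are semistable in characteristic zero. So every nonzero subsheaf of $\Hom(S,V/S)$ has slope at most $\gamma'$.

Suppose that $S$ is not $B$-fixed. It lifts to a section $s$ of the resolved closure of its generic orbit. Then $T_s$ is a nonzero subsheaf of $\Hom(S,V/S)$, and it has slope at least $\gamma$ by Lemma \ref{generic}. This is a contradiction.

Hence $S$ is $B$-fixed, and the maximum is $\le 0$ when $C$ is large. Thus $\bar e_k(V) \ge \nu$. Taking $\gamma'$ close to $\gamma$ and using semicontinuity completes the proof.
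\end{proof}

If $d_r > 0$ for all nonzero $r \in R$, then every $\Psi_k$ is positive. A general bundle in $\cF$ is then stable as a vector bundle. In this case Theorem \ref{strata} also holds in the coarse moduli space.

\begin{cor} \label{odd}
Let $0 < 2e \le (n+1)\gamma + 3$, and let $V$ be general in $MO_X(2n+1;2e)$. Then $e_k(V)$ and $\bar e_k(V)$ are given by the formulas in the introduction. In particular, a maximal Lagrangian subbundle of $V$ has the largest degree among all subbundles of rank $n$ if and only if
\[ e \ \le \ \left\lceil \frac{n(n+1)(g-1)}{2n+1} \right\rceil . \]
\end{cor}

\begin{proof}
Take $R = \{0,n\}$ and $d_n = e$. By Theorem \ref{strata} (1) and the preceding paragraph, a general member of the stratum comes from a general point of $\cF$. The formula for $e_k(V)$ is Theorem \ref{main}, since $h_k(k) = \frac{k(4n-3k+1)}{2(2n-k)}$.

For $\bar e_k(V)$ we have $\tilde R = \{0, n, n+1, 2n+1\}$. So for $k \le n$,
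\[ \Psi_k \ = \ k\gamma + k \cdot \min \left\{ \frac{e-k\gamma}{n}, \ \frac{e-k\gamma}{n+1}, \ \frac{-k\gamma}{2n+1} \right\} . \]
The middle term is at least the first if $e \le k\gamma$, and it exceeds the third otherwise. Theorem \ref{ordinary} now gives the formula. The last statement is the case $k = n$.
\end{proof}

\end{document}
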